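\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[A short proof of epsilon-regularity for Griffith almost-minimizers]{A short proof of epsilon-regularity for Griffith almost-minimizers under a separating condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
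We give a short proof of a theorem of Labourie and Lemenant: in any dimension, the crack of a Griffith almost-minimizer is a $C^{1,\gamma}$ hypersurface near the center of a ball which it separates and in which it is flat enough. We trap the crack between two Lipschitz graphs and use one competitor to prove the decay of one quantity, an excess containing both the elastic and the surface energy. The regularity theory of minimal sets is not used, and a gauge of order $r^\alpha$ gives $\gamma=\alpha/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of brittle fracture of Francfort and Marigo \cite{FM}, an equilibrium of an elastic body $\Omega\subset\R^N$ consists of a displacement $u$ and a crack $K$ which minimize the Griffith energy
\[
\int_{\Omega\setminus K}|e(u)|^2\dd x+\HH^{N-1}(K),\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\]
For its scalar counterpart, the Mumford-Shah functional, flat singular sets are known to be smooth \cite[Chapter 8]{AFP}. The classical proof composes $u$ with diffeomorphisms. This is not available here, because it brings in the full gradient of $u$, which $e(u)$ does not control near a rough crack.

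Ahlfors-regularity of the crack was established in \cite{CFI,CCI} for minimizers and in \cite{FLS2} for a class containing all almost-minimizers. In the plane, $\varepsilon$-regularity was proved by Babadjian, Iurlano and Lemenant \cite{BIL} for connected cracks, and by Friedrich, Labourie and Stinson \cite{FLS1} without topological assumption. Labourie, Lemenant and Nahon \cite{LLN} recently found another proof for connected cracks, based on a monotonicity formula. These works rely on two-dimensional tools, namely the Airy function or a piecewise Korn inequality. In arbitrary dimension, the only $\varepsilon$-regularity theorem that we know of is due to Labourie and Lemenant \cite{LL}, and our purpose is to give a simpler proof of it.

The statement involves the bilateral flatness
\[
\beta_K(x_0,r_0):=r_0^{-1}\inf_P\max\Big\{\sup_{y\in K\cap B(x_0,r_0)}\dist(y,P),\ \sup_{y\in P\cap B(x_0,r_0)}\dist(y,K)\Big\},
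\]
where $P$ ranges over the hyperplanes containing $x_0$. Almost-minimizers and the separating condition are recalled in Definitions \ref{def_min} and \ref{def_sep}.

\begin{theorem}\label{thm_main}
Let $N\geq2$ and $\alpha\in(0,1)$. There are $\varepsilon_0,c\in(0,1)$, depending only on $N$ and $\alpha$, with the following property. Suppose that $(u,K)$ is a Griffith almost-minimizer in $\Omega$ with gauge $h(t)=h(1)t^\alpha$, that $x_0\in K$, that $K$ separates the ball $B(x_0,r_0)\subset\Omega$, and that
\[
\beta_K(x_0,r_0)+h(r_0)\leq\varepsilon_0.
\]
Then $K\cap B(x_0,cr_0)$ is an embedded hypersurface of class $C^{1,\alpha/2}$.
\end{theorem}

This is the main theorem of \cite{LL}, with the exponent $\alpha/2$ in place of an unspecified $\gamma\in(0,\alpha)$.

Let us describe the proof. To compare $K$ with a smoother crack, one has to extend $u$ across $K$ from each side, and then to close the competitor with a ``wall'' along which the extensions do not match $u$. The whole difficulty is to make this wall cheap. In \cite{LL}, following \cite{Lem1,Lem2}, this is achieved by a stopping time on the flatness and a Whitney extension. The mass of the stopping balls is estimated through limits of minimizing sequences and Allard's theorem. Three competitors then give coupled estimates on the flatness, the elastic energy and this mass, and the conclusion comes from the regularity theory of almost-minimal sets.

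We use the separating condition differently. It provides a set of finite perimeter $E$ whose boundary lies in $K$, and hence a nonnegative measure
\[
\mu_\nu=|e(u)|^2\dd x+\HH^{N-1}\mres K-\nu\cdot D\one_E
\]
for each unit vector $\nu$. We call its mass the excess. The upper and lower $1$-Lipschitz envelopes of $K$ coincide except on a set whose measure is bounded by the excess. Beyond these two graphs, $u$ lives on Lipschitz domains, so it can be extended by Korn's inequality and a reflection. Between them, a vertical wall costs on average
\[
(\text{flatness})\times(\text{excess}),
\]
which is negligible compared to the excess (Section \ref{sec_ext}). We can therefore blow up the crack and the displacement at the same time. The limit is a harmonic function together with two solutions of a Neumann problem, and the excess decays because these are smooth (Section \ref{sec_decay}). The same estimate initializes the excess, and iterating it proves the theorem (Section \ref{sec_end}).

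Several ideas are borrowed. The scheme made of an excess, a height bound, a Lipschitz approximation and a harmonic blow-up is De Giorgi's, in the form presented in \cite[Part III]{Mag}. It was adapted to energies with a bulk term in \cite[Chapter 8]{AFP} and \cite{FJ}, and an approximation by two Lipschitz graphs appears in \cite{Kri} for an interface with two sheets. Walls are used in \cite{BIL,LL}. The idea of gaining a factor of flatness by averaging over the position of the wall is taken from \cite{LL}, where the blow-up to a Neumann problem is also found. Gluing in a thin shell is a standard device of $\Gamma$-convergence. What we add is the use of the two envelopes to perform the extension and to bound the wall by the excess itself. Apart from textbook facts, the proof needs only the Ahlfors-regularity of $K$, which is also the starting point of \cite{LL}, and the two linear estimates \eqref{eq_korn} and \eqref{eq_neumann}.

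\section{Preliminaries}

We set $n:=N-1$ and write $x=(x',x_N)\in\R^n\times\R$. We denote by $B_r$ and $D_r$ the open balls of radius $r$ centered at the origin of $\R^N$ and $\R^n$ respectively, and we put
\[
Q_r:=D_r\times(-r,r),\qquad Q_r^\pm:=Q_r\cap\{\pm x_N>0\}.
\]
The Lebesgue measure of $A\subset\R^n$ is $|A|$. A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. Constants depending only on $N$ are called \emph{universal}, and $C$ stands for such a constant unless we say otherwise.

\medskip
\noindent{\bf Almost-minimizers.}
A \emph{pair} $(u,K)$ in an open set $\Omega\subset\R^N$ consists of a relatively closed set $K\subset\Omega$ and a map $u\in H^1_{\rm loc}(\Omega\setminus K;\R^N)$. Its energy in a Borel set $A$ is
\[
\GG(u,K;A):=\int_{A\setminus K}|e(u)|^2\dd x+\HH^n(K\cap A).
\]
It is \emph{coral} if $\HH^n(K\cap B(x,r))>0$ whenever $x\in K$ and $r>0$. A \emph{competitor} in a ball $B\Subset\Omega$ is a pair $(v,L)$ with $L\setminus B=K\setminus B$ and $v=u$ a.e.\ in $\Omega\setminus(K\cup B)$. A \emph{gauge} is a non-decreasing function $h:(0,\infty)\to[0,\infty]$ with $h(0^+)=0$.

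\begin{definition}\label{def_min}
A coral pair $(u,K)$ of locally finite energy\footnote{This is tacit in \cite{LL}. It is automatic when $h$ is finite, since each ball $B\Subset\Omega$ admits a competitor of finite energy. Indeed, cover $\partial B\setminus K$ by small balls which avoid $K$, form a locally finite family in $B$, and have summable boundary areas and elastic energies. If $V$ is their union, replace $K\cap B$ by $\partial V\cap B$ and $u$ by $0$ in $B\setminus\overline V$.} is a \emph{Griffith almost-minimizer} with gauge $h$ in $\Omega$ if
\[
\GG(u,K;B(x,r))\leq\GG(v,L;B(x,r))+h(r)r^n
\]
for every ball $B(x,r)\Subset\Omega$ and every competitor $(v,L)$ in this ball.
\end{definition}

This notion is invariant under rotations, and under the rescaling which replaces $u$, $K$ and $h$ by $r^{-1/2}u(x+r\,\cdot)$, $r^{-1}(K-x)$ and $h(r\,\cdot)$.

\medskip
\noindent{\bf Ahlfors-regularity.}
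There are universal constants $\varepsilon_A\in(0,1)$ and $C_A\geq1$ such that every almost-minimizer satisfies
\begin{equation}\label{eq_ahlfors}
C_A^{-1}r^n\leq\HH^n(K\cap B(x,r))\leq\GG(u,K;B(x,r))\leq C_Ar^n
\end{equation}
whenever $x\in K$, $B(x,r)\subset\Omega$ and $h(r)\leq\varepsilon_A$. The lower bound is \cite[Theorem 2.3 (2)]{FLS2}, which extends \cite{CCI}. The upper bound follows by adding a sphere to the crack and erasing $u$ and $K$ inside it.

\medskip
\noindent{\bf Two estimates from linear elasticity.}
The first one is the Korn-Poincar\'e inequality in star-shaped domains; see \cite{KO} or \cite[Chapter I, \S2]{OSY}. Let $U$ be an open set of diameter at most $5$ which is star-shaped with respect to every point of a ball of radius $1/2$. If $u\in H^1_{\rm loc}(U;\R^N)$ and $e(u)\in L^2(U)$, there is a rigid motion $a$ such that
\begin{equation}\label{eq_korn}
\|u-a\|_{H^1(U)}\leq C\|e(u)\|_{L^2(U)},
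\end{equation}
with $C$ universal. (One passes from $H^1$ to $H^1_{\rm loc}$ by exhausting $U$ with homothetic copies.)

The second one is the regularity up to a flat boundary for the Neumann problem; see for instance \cite[Theorem 4.18]{McL}. If $w\in H^1(Q_{1/2}^+;\R^N)$ satisfies $\int_{Q^+_{1/2}}e(w):e(\phi)\dd x=0$ for all $\phi\in C_c^\infty(Q_{1/2};\R^N)$, then
\begin{equation}\label{eq_neumann}
\|\nabla w\|_{L^\infty(Q^+_{1/4})}\leq C\|w\|_{H^1(Q^+_{1/2})}.
\end{equation}

\medskip
\noindent{\bf The separating condition.}
The next definition is the one of \cite{LL}.

\begin{definition}\label{def_sep}
Let $x_0\in K$ and $B=B(x_0,r_0)\subset\Omega$. We say that $K$ \emph{separates} $B$ if there is a unit vector $\nu_0$ such that $|(y-x_0)\cdot\nu_0|\leq r_0/2$ for all $y\in K\cap B$, and the two balls $B(x_0\pm\frac34r_0\nu_0,r_0/4)$ lie in distinct connected components of $B\setminus K$.
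\end{definition}

We will choose one side of the crack once and for all, and keep it at all scales.

\begin{definition}
An \emph{oriented almost-minimizer} in $B=B(x_0,r_0)$ is a triple $(u,K,E)$, where $(u,K)$ is an almost-minimizer in $B$ with $x_0\in K$ and $h(r_0)\leq\varepsilon_A$, and $E$ is a union of connected components of $B\setminus K$.

Given $\eta>0$ and a unit vector $\nu$, a ball $B(x,r)\subset B$ centered on $K$ is \emph{$(\eta,\nu)$-flat} if the two caps $\{y\in B(x,r):\pm(y-x)\cdot\nu>\eta r\}$ are disjoint from $K$, the upper one is contained in $E$, and the lower one is disjoint from $E$.
\end{definition}

The restriction of an oriented almost-minimizer to a smaller ball centered on $K$ is again one. Note that a connected subset of $B\setminus K$ is either contained in $E$ or disjoint from it.

\medskip
\noindent{\bf The excess.}
Let $(u,K,E)$ be an oriented almost-minimizer in $B$. The set $E$ is open and $\partial E\cap B\subset K$. Hence it has finite perimeter, and by \cite[Proposition 3.62]{AFP}
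\[
D\one_E=\sigma\,\HH^n\mres K\quad\text{in }B,\qquad\text{with }|\sigma|\leq1.
\]
For each unit vector $\nu$, we define a nonnegative measure on $B$ by
\begin{equation}\label{eq_mu}
\begin{split}
\mu_\nu(A)&:=\GG(u,K;A)-\nu\cdot D\one_E(A)\\
&\phantom{:}=\int_{A\setminus K}|e(u)|^2\dd x+\int_{K\cap A}(1-\sigma\cdot\nu)\dd\HH^n.
\end{split}
\end{equation}
Since $|\sigma-\nu|^2\leq2(1-\sigma\cdot\nu)$, we have
\begin{equation}\label{eq_tilt}
\int_{K\cap A}|\sigma-\nu|^2\dd\HH^n\leq2\mu_\nu(A).
\end{equation}
For $x\in K$ and $B(x,r)\subset B$, we have $\mu_\nu(B(x,r))\leq2C_Ar^n$ by \eqref{eq_ahlfors}, and we define the \emph{excess}
\[
\exc(x,r):=\min_{|\nu|=1}r^{-n}\mu_\nu(B(x,r)).
\]
It is invariant under rescaling, and
\begin{equation}\label{eq_scaling}
\exc(x,r)\leq(s/r)^n\exc(y,s)\quad\text{if }B(x,r)\subset B(y,s).
\end{equation}

\section{The Extension Lemma}\label{sec_ext}

In this section we enclose a flat crack between two Lipschitz graphs, and we extend $u$ from the two regions that they leave free. The point is that the graphs coincide outside a set which is controlled linearly by the excess.

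\begin{lemma}[Extension Lemma]\label{lem_ext}
Let $(u,K,E)$ be an oriented almost-minimizer in $B_8$, and assume that $B_8$ is $(\eta,e_N)$-flat with $\eta\leq1/16$. Set $\mu:=\mu_{e_N}$ and $m:=\mu(B_8)$. There are $1$-Lipschitz functions $g^-\leq g^+$ on $\overline{D_1}$, with $|g^\pm|\leq8\eta$, such that:
\begin{enumerate}[label=\rm\roman*)]
\item\label{it_trap} The set $K\cap\overline{Q_1}$ lies in $\{g^-(x')\leq x_N\leq g^+(x')\}$ and projects onto $\overline{D_1}$. The region $O^+:=Q_1\cap\{x_N>g^+(x')\}$ is contained in $E$, and the region $O^-:=Q_1\cap\{x_N<g^-(x')\}$ is disjoint from $E$.
\item\label{it_gap} The set $Z:=\{x'\in D_1:g^-(x')<g^+(x')\}$ satisfies $|Z|\leq Cm$.
\item\label{it_ext} There are rigid motions $a^\pm$ and maps $u^\pm\in H^1(Q_1;\R^N)$ such that
\[
u=a^\pm+u^\pm\ \text{ in }O^\pm,\qquad\|u^\pm\|^2_{H^1(Q_1)}\leq Cm.
\]
\end{enumerate}
\end{lemma}

\subsection{The Height Lemma}
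We first check that a small excess forces the whole crack, and not only the boundary of $E$, to be flat.

\begin{lemma}[Height Lemma]\label{lem_height}
For each $\eta\in(0,1)$ there is $\delta(\eta)>0$, depending only on $N$ and $\eta$, such that the following holds. If $(u,K,E)$ is an oriented almost-minimizer in $B(x,r)$ and $\mu_\nu(B(x,r))\leq\delta(\eta)r^n$, then $B(x,r/2)$ is $(\eta,\nu)$-flat.
\end{lemma}

\begin{proof}
We may take $x=0$, $r=2$ and $\nu=e_N$. Consider a sequence $(u_k,K_k,E_k)$ for which $\mu_{k,e_N}(B_2)\to0$. It suffices to show that $B_1$ is $(\eta,e_N)$-flat for infinitely many $k$. By \eqref{eq_ahlfors}, after extracting a subsequence, $\one_{E_k}\to\one_F$ in $L^1(B_2)$ and $\HH^n\mres K_k$ converges weakly$^*$ to a measure $\lambda$ in $B_2$. By \eqref{eq_tilt} and the Cauchy-Schwarz inequality, $\int_{K_k}|\sigma_k-e_N|\dd\HH^n\to0$, so that
\[
D\one_F=e_N\lambda.
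\]
Thus $\one_F$ is a non-decreasing function of $x_N$ alone. This means that $F=B_2\cap\{x_N>t\}$ a.e.\ for some $t\in[-2,2]$, and $\lambda$ is carried by $\{x_N=t\}$.

If $y\in B_2$ is a cluster point of a sequence $y_k\in K_k$, the lower bound in \eqref{eq_ahlfors} gives $\lambda(\overline B(y,s))>0$ for all small $s>0$, so $y_N=t$. The choice $y_k=0$ shows that $t=0$. Hence, for large $k$, the caps $B_1\cap\{\pm x_N>\eta\}$ do not meet $K_k$. Each of them is then contained in $E_k$ or disjoint from it, and the convergence $\one_{E_k}\to\one_F$ tells us that the upper one is inside and the lower one outside.
\end{proof}

\subsection{Proof of the Extension Lemma}
Let $K':=K\cap\overline{Q_1}$. This compact set lies in $\{|x_N|\leq8\eta\}\subset\{|x_N|\leq1/2\}$, so it is contained in $B_2$ and has diameter less than $3$. For $x'\in\overline{D_1}$, the segment $\{x'\}\times[-1,1]$ starts outside $E$ and ends in $E$, so it meets $K'$. We define the $1$-Lipschitz functions
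\[
g^+(x'):=\max_{y\in K'}\big(y_N-|x'-y'|\big),\qquad g^-(x'):=\min_{y\in K'}\big(y_N+|x'-y'|\big).
\]
Clearly $g^+\leq8\eta$ and $g^-\geq-8\eta$, and $g^-(x')\leq x_N\leq g^+(x')$ for $x\in K'$. Since $K'$ projects onto $\overline{D_1}$, we get $g^-\leq g^+$ everywhere. The regions $O^\pm$ are connected, avoid $K$, and meet the upper and the lower cap of $B_8$ respectively. This proves \ref{it_trap}.

Let $\delta:=\delta(1/2)$, and call $x\in K'$ \emph{good} if $\mu(B(x,r))\leq\delta r^n$ for all $r\in(0,6]$. Let $x$ be good and $y\in K'$. Applying Lemma \ref{lem_height} in $B(x,r)$ and letting $r$ decrease to $2|y-x|$, we find $|y_N-x_N|\leq\frac12|y-x|$, whence $|y_N-x_N|\leq|y'-x'|$. It follows that $g^+(x')=g^-(x')=x_N$. So $Z$ is contained in the projection of the points of $K'$ which are not good. By Vitali's covering lemma, these points are covered by balls $B(x_i,5r_i)$, where the $B(x_i,r_i)\subset B_8$ are disjoint and $\mu(B(x_i,r_i))>\delta r_i^n$. Therefore
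\[
|Z|\leq C\sum_ir_i^n\leq C\delta^{-1}m,
\]
which is \ref{it_gap}.

Finally, the set $U:=\{x'\in D_1,\ g^+(x')<x_N<4\}$ is contained in $B_8\setminus K$ and has diameter at most $5$. For $x\in U$ and $y\in B(3e_N,1/2)$ we have $y_N-g^+(x')>2>|y'-x'|$, so the segment $[x,y]$ stays above the graph of the $1$-Lipschitz function $g^+$. Thus \eqref{eq_korn} applies and gives a rigid motion $a^+$ with $\|u-a^+\|_{H^1(U)}^2\leq Cm$. We set
\[
u^+(x):=(u-a^+)\big(x',\,g^+(x')+|x_N-g^+(x')|\big),\qquad x\in Q_1.
\]
Up to the bi-Lipschitz shear which flattens the graph of $g^+$, this is an even reflection, so $\|u^+\|^2_{H^1(Q_1)}\leq Cm$. The construction of $a^-$ and $u^-$ is symmetric. \qed

\subsection{The wall}
We keep the notation of Lemma \ref{lem_ext} and abbreviate $g:=g^+$. For $0<\rho\leq1$, the \emph{wall} of radius $\rho$ and its area are
\[
\Sigma(\rho):=\{x:|x'|=\rho,\ g^-(x')\leq x_N\leq g^+(x')\},\qquad W(\rho):=\HH^n(\Sigma(\rho)).
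\]
By Fubini's theorem and item \ref{it_gap},
\begin{equation}\label{eq_wall}
\int_0^1W(\rho)\dd\rho=\int_Z(g^+-g^-)\dd x'\leq C\eta m.
\end{equation}

Now let $8\eta<\rho\leq1$. The function $\one_E-\one_{O^+}$ vanishes in $O^+\cup O^-$, so its inner trace on $\partial Q_\rho$ vanishes outside $\Sigma(\rho)$. On $\Sigma(\rho)$, this trace is bounded by $1$ and the normal is horizontal. Since $D\one_{O^+}(Q_\rho)=\int_{D_\rho}(-\nabla g,1)\dd x'$, the Gauss-Green formula gives
\begin{equation}\label{eq_flux}
D\one_E(Q_\rho)=|D_\rho|\,(-p,1),\qquad\text{where}\quad\Big||D_\rho|\,p-\int_{D_\rho}\nabla g\dd x'\Big|\leq W(\rho).
\end{equation}
In particular,
\begin{equation}\label{eq_mu_cyl}
\mu(Q_\rho)=\GG(u,K;Q_\rho)-|D_\rho|.
\end{equation}
By item \ref{it_trap}, the set $K\cap Q_\rho$ coincides with the graph of $g$ over $D_\rho\setminus Z$, and the rest of it projects onto $D_\rho\cap Z$. Hence
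\begin{equation}\label{eq_area}
\mu(Q_\rho)\geq\int_{Q_\rho\setminus K}|e(u)|^2\dd x+\int_{D_\rho\setminus Z}\Big(\sqrt{1+|\nabla g|^2}-1\Big)\dd x'.
\end{equation}
Taking $\rho=1$ and using $|\nabla g|\leq1$, we obtain
\begin{equation}\label{eq_dirichlet}
\int_{D_1}|\nabla g|^2\dd x'\leq3m+|Z|\leq Cm.
\end{equation}

\section{Decay of the excess}\label{sec_decay}

The next proposition is the only place where we build a competitor. It assumes that the ball is flat but not that the excess is small, so that it will serve both to start the iteration and to run it.

\begin{proposition}[Decay of the excess]\label{prop_decay}
There is a universal constant $C_0$ such that, for each $b\in(0,1/8)$, one can find $\eta=\eta(N,b)\in(0,1/16]$ with the following property. If $(u,K,E)$ is an oriented almost-minimizer in $B(x,8r)$ and this ball is $(\eta,\nu)$-flat, then
\[
\exc(x,br)\leq C_0\,b\,r^{-n}\mu_\nu(B(x,8r))+\eta^{-1}h(8r).
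\]
\end{proposition}

\begin{proof}
We may take $x=0$, $r=1$ and $\nu=e_N$. Suppose that the statement fails for some $C_0$ and $b$. Then there are $\eta_k\to0$ and oriented almost-minimizers $(u_k,K_k,E_k)$, for which $B_8$ is $(\eta_k,e_N)$-flat, such that
\begin{equation}\label{eq_contra}
\exc_k(0,b)>C_0\,b\,m_k+\eta_k^{-1}h_k(8).
\end{equation}
Here and below, the objects of Section \ref{sec_ext} carry an index $k$. Since $\exc_k(0,b)\leq b^{-n}m_k$, we have $m_k>0$ and $h_k(8)/m_k\to0$. We will show that, along a subsequence,
\begin{equation}\label{eq_goal}
\limsup_k m_k^{-1}\exc_k(0,b)\leq C_1b
\end{equation}
with $C_1$ universal. This contradicts \eqref{eq_contra} if $C_0=2C_1$.

\medskip
\noindent\emph{Step 1. Blow-up.}
Let $X:=H^1(D_1)\times H^1(Q_1;\R^N)\times H^1(Q_1;\R^N)$. For $\zeta=(\varphi,v^+,v^-)\in X$ and $0<\rho<1$, we set
\[
J_\rho(\zeta):=\frac12\int_{D_\rho}|\nabla\varphi|^2\dd x'+\int_{Q_\rho^+}|e(v^+)|^2\dd x+\int_{Q_\rho^-}|e(v^-)|^2\dd x.
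\]
We identify $D_1$ with $D_1\times\{0\}\subset Q_1$, and for a Borel set $A\subset Q_1$ we write
\[
\Lambda_\zeta(A):=\int_{A\cap D_1}|\nabla\varphi|^2\dd x'+\int_A\big(|\nabla v^+|^2+|\nabla v^-|^2\big)\dd x.
\]
The quantity $\|\zeta\|^2_{L^2(A)}$ is defined in the same way, without the gradients.

Let $c_k$ be the mean value of $g_k$ on $D_1$, and
\[
z_k=(\psi_k,w_k^+,w_k^-):=m_k^{-1/2}\,(g_k-c_k,\,u_k^+,\,u_k^-).
\]
By \eqref{eq_dirichlet} and Lemma \ref{lem_ext} \ref{it_ext}, $\|z_k\|_X\leq C$. We also know that $m_k\leq C$, and that $W_k/m_k\to0$ in $L^1(0,1)$ by \eqref{eq_wall}. Passing to a subsequence, we may thus assume that
\begin{itemize}
\item $z_k\to z=(\psi,w^+,w^-)$ weakly in $X$ and strongly in $L^2$;
\item $\Lambda_{z_k}$ converges weakly$^*$ to a finite measure $\Lambda$ in $Q_1$;
\item $m_k\to m_\infty\in[0,\infty)$, and $W_k/m_k\to0$ a.e.\ in $(0,1)$.
\end{itemize}
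We call $\rho\in(0,1)$ a \emph{good radius} if $W_k(\rho)/m_k\to0$ and $\Lambda(\partial Q_\rho)=0$. Almost every radius is good. Finally, since $|\sqrt{m_k}\,\psi_k|\leq16\eta_k$, the limit $z$ belongs to
\[
X_0:=\{(\varphi,v^+,v^-)\in X:\sqrt{m_\infty}\,\varphi=0\}.
\]
In other words, either $m_\infty=0$ and $X_0=X$, or $m_\infty>0$ and $\psi=0$.

\medskip
\noindent\emph{Step 2. Lower bound.}
We claim that for every $\rho\in(0,1)$,
\begin{equation}\label{eq_lower}
J_\rho(z)\leq\liminf_km_k^{-1}\mu_k(Q_\rho).
\end{equation}
We treat separately the two terms of \eqref{eq_area}. Fix $t>0$. For large $k$ we have $e(u_k)=\sqrt{m_k}\,e(w_k^\pm)$ in $Q_\rho\cap\{\pm x_N>t\}$. By weak lower semicontinuity, and then letting $t\to0$, the first term accounts for the elastic part of $J_\rho(z)$.

If $m_\infty>0$ we are done, since $\psi=0$. If $m_\infty=0$, fix again $t>0$ and let $Y_k:=Z_k\cup\{|\nabla g_k|>t\}$. Then $|Y_k|\leq C(1+t^{-2})m_k\to0$, so $\one_{D_1\setminus Y_k}\nabla\psi_k\to\nabla\psi$ weakly in $L^2$. Outside $Y_k$,
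\[
\sqrt{1+|\nabla g_k|^2}-1\geq\frac{|\nabla g_k|^2}{2+t}=m_k\frac{|\nabla\psi_k|^2}{2+t}.
\]
Letting $k\to\infty$ and then $t\to0$, we see that the second term accounts for $\frac12\int_{D_\rho}|\nabla\psi|^2$.

\medskip
\noindent\emph{Step 3. Upper bound.}
We claim that if $\rho$ is a good radius and $\zeta\in X_0$ coincides with $z$ near $\partial Q_\rho$, then
\begin{equation}\label{eq_upper}
\limsup_km_k^{-1}\mu_k(Q_\rho)\leq J_\rho(\zeta).
\end{equation}
Fix $s\in(0,\rho)$ and a cut-off function $\chi\in C_c^\infty(Q_\rho;[0,1])$ equal to $1$ in $Q_s$, and let $A:=Q_\rho\setminus Q_s$. To begin with, let $\zeta=(\varphi,v^+,v^-)$ be any element of $X_0$ with Lipschitz components, with no condition near $\partial Q_\rho$. Set
\[
\zeta_k=(\varphi_k,v_k^+,v_k^-):=\chi\zeta+(1-\chi)z_k,
\]
and define on $D_\rho$
\[
f_k:=c_k+\sqrt{m_k}\,\varphi_k=\chi\,(c_k+\sqrt{m_k}\,\varphi)+(1-\chi)g_k^+.
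\]
The function $f_k$ is Lipschitz and equals $g_k^+$ near $\partial D_\rho$. It tends to $0$ uniformly because $\sqrt{m_\infty}\,\varphi=0$. For large $k$, its graph $\Gamma_k$ therefore cuts $Q_\rho$ into an upper part $T_k^+$ and a lower part $T_k^-$. Our competitor is
\[
L_k:=(K_k\setminus Q_\rho)\cup\Gamma_k\cup\Sigma_k(\rho),\qquad
\tilde u_k:=\begin{cases}a_k^\pm+\sqrt{m_k}\,v_k^\pm&\text{in }T_k^\pm,\\ u_k&\text{outside }Q_\rho.\end{cases}
\]
The set $L_k$ is relatively closed, since the boundary of $\Gamma_k$ lies in the wall. A point of $\partial Q_\rho\setminus\Sigma_k(\rho)$ belongs to $O_k^+$ or to $O_k^-$. Near such a point $\chi$ vanishes, and $Q_\rho$ coincides with $T_k^+$ in the first case and with $T_k^-$ in the second. So $\tilde u_k=u_k$ near this point, by Lemma \ref{lem_ext} \ref{it_ext}. This shows that $(\tilde u_k,L_k)$ is a competitor in $B_2$, and almost-minimality yields
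\[
\GG(u_k,K_k;Q_\rho)\leq\HH^n(\Gamma_k)+m_k\sum_\pm\int_{T_k^\pm}|e(v_k^\pm)|^2\dd x+W_k(\rho)+2^nh_k(2).
\]
The last two terms are $o(m_k)$, and $\HH^n(\Gamma_k)\leq|D_\rho|+\frac12\int_{D_\rho}|\nabla f_k|^2$. In view of \eqref{eq_mu_cyl},
\[
m_k^{-1}\mu_k(Q_\rho)\leq\frac12\int_{D_\rho}|\nabla\varphi_k|^2\dd x'+\sum_\pm\int_{T_k^\pm}|e(v_k^\pm)|^2\dd x+o(1).
\]
In $Q_s$ we have $\zeta_k=\zeta$, so the contribution of $Q_s$ to the right-hand side tends to $J_s(\zeta)\leq J_\rho(\zeta)$. The contribution of $A$ is at most
\[
\Lambda_{\zeta_k}(A)\leq3\Lambda_\zeta(A)+3\Lambda_{z_k}(A)+3\|\nabla\chi\|_\infty^2\|\zeta-z_k\|_{L^2(A)}^2.
\]
Consequently,
\[
\limsup_km_k^{-1}\mu_k(Q_\rho)\leq J_\rho(\zeta)+3\Lambda_\zeta(A)+3\Lambda(\overline A)+3\|\nabla\chi\|_\infty^2\|\zeta-z\|_{L^2(A)}^2.
\]
The right-hand side is continuous in $\zeta$ for the norm of $X$, so by density this inequality holds for every $\zeta\in X_0$. If $\zeta=z$ near $\partial Q_\rho$, the last term vanishes for $s$ close to $\rho$. As $s\to\rho$, we have $\Lambda_\zeta(A)\to0$ and $\Lambda(\overline A)\to\Lambda(\partial Q_\rho)=0$. This proves \eqref{eq_upper}.

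\medskip
\noindent\emph{Step 4. Conclusion.}
Take first a good radius $\rho\in(1/2,1)$. By \eqref{eq_lower} and \eqref{eq_upper}, $z$ minimizes $J_\rho$ with respect to perturbations in $X_0$ with compact support in $Q_{1/2}$. Hence $\psi$ is harmonic in $D_{1/2}$ (trivially so if $m_\infty>0$), and $w^\pm$ solves in $Q^\pm_{1/2}$ the Neumann problem of \eqref{eq_neumann}. As $\|z\|_X\leq C$, we get
\begin{equation}\label{eq_smooth}
|\nabla^2\psi|\leq C\ \text{ in }D_{1/4},\qquad|\nabla w^\pm|\leq C\ \text{ in }Q^\pm_{1/4}.
\end{equation}

Take now a good radius $\rho\in(b,2b)$. We write $D\one_{E_k}(Q_\rho)=|D_\rho|(-p_k,1)$ as in \eqref{eq_flux}, and let $\nu_k$ be the unit vector in the direction of $(-p_k,1)$. By \eqref{eq_mu},
\[
\mu_{k,\nu_k}(Q_\rho)=\mu_k(Q_\rho)-|D_\rho|\Big(\sqrt{1+|p_k|^2}-1\Big).
\]
By \eqref{eq_flux}, $p_k/\sqrt{m_k}$ converges to the mean value $q$ of $\nabla\psi$ on $D_\rho$. In particular $p_k\to\sqrt{m_\infty}\,q=0$, and thus $m_k^{-1}(\sqrt{1+|p_k|^2}-1)\to|q|^2/2$. Using \eqref{eq_upper} with $\zeta=z$, and then \eqref{eq_smooth}, we obtain
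\begin{align*}
\limsup_km_k^{-1}\mu_{k,\nu_k}(Q_\rho)&\leq J_\rho(z)-\tfrac12|D_\rho||q|^2\\
&=\frac12\int_{D_\rho}|\nabla\psi-q|^2\dd x'+\sum_\pm\int_{Q_\rho^\pm}|e(w^\pm)|^2\dd x\leq C\rho^{n+1}.
\end{align*}
Since $B_b\subset Q_\rho$ and $\rho<2b$, this proves \eqref{eq_goal}.
\end{proof}

\section{Iteration and conclusion}\label{sec_end}

From now on the gauge is $h(t)=h(1)t^\alpha$ with $\alpha\in(0,1)$, and constants may depend on $N$ and $\alpha$. We show that a small excess decays as a power, deduce that the crack is a graph, and finally check that the assumptions of Theorem \ref{thm_main} make the excess small.

\begin{lemma}\label{lem_iterate}
There is $\varepsilon_1>0$ such that, if $(u,K,E)$ is an oriented almost-minimizer in $B(x,1)$ and $\varepsilon:=\exc(x,1)+h(1)\leq\varepsilon_1$, then $\exc(x,r)\leq C\varepsilon r^\alpha$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
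As $\alpha<1$, we can fix $b\in(0,1/8)$ such that $16^nC_0b\leq\theta^\alpha/2$, where $\theta:=b/16$. Let $\eta$ be given by Proposition \ref{prop_decay}, and let $\delta:=\delta(\eta)$. Suppose that $r\leq1$ and $\exc(x,r)\leq\delta$. By Lemma \ref{lem_height}, the ball $B(x,r/2)$ is $(\eta,\nu)$-flat for a direction $\nu$ which realizes $\exc(x,r)$. Proposition \ref{prop_decay}, applied in this ball, gives
\[
\exc(x,\theta r)\leq\tfrac12\theta^\alpha\exc(x,r)+\eta^{-1}h(r).
\]
Set $M:=2\eta^{-1}\theta^{-\alpha}$ and $\varepsilon_1:=\delta/M$. It follows by induction that $\exc(x,\theta^j)\leq M\varepsilon\theta^{j\alpha}\leq\delta$ for all $j\geq0$. The intermediate radii are handled by \eqref{eq_scaling}.
\end{proof}

\begin{proposition}\label{prop_graph}
There is $\varepsilon_2>0$ such that, if $(u,K,E)$ is an oriented almost-minimizer in $B_2$ and $\exc(0,2)+h(2)\leq\varepsilon_2$, then after a rotation $K\cap Q_{1/8}$ is the graph of a $C^{1,\alpha/2}$ function on $D_{1/8}$.
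\end{proposition}

\begin{proof}
If $\varepsilon_2$ is small enough, \eqref{eq_scaling} and Lemma \ref{lem_iterate} give
\begin{equation}\label{eq_power}
\exc(x,r)\leq C\varepsilon_2r^\alpha\qquad\text{for all }x\in K\cap B_1,\ 0<r\leq1.
\end{equation}
Let $\nu(x,r)$ be a direction which realizes $\exc(x,r)$, and rotate so that $\nu(0,1)=e_N$. Suppose that $x,y\in K\cap B_1$ and $B(x,r)\subset B(y,s)$ with $s\leq\min(2r,1)$. We integrate the inequality
\[
|\nu(x,r)-\nu(y,s)|^2\leq2|\sigma-\nu(x,r)|^2+2|\sigma-\nu(y,s)|^2
\]
over $K\cap B(x,r)$ and use \eqref{eq_ahlfors}, \eqref{eq_tilt} and \eqref{eq_power}. This gives $|\nu(x,r)-\nu(y,s)|\leq C\sqrt{\varepsilon_2}\,r^{\alpha/2}$. Taking $y=x$ and summing over dyadic scales, we see that $\nu(x):=\lim_{r\to0}\nu(x,r)$ exists and that $|\nu(x)-\nu(x,r)|\leq C\sqrt{\varepsilon_2}\,r^{\alpha/2}$. Taking then $r=|x-y|$ and $s=2r$, we get
\begin{equation}\label{eq_holder}
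|\nu(x)-\nu(y)|\leq C\sqrt{\varepsilon_2}\,|x-y|^{\alpha/2}\qquad\text{for }x,y\in K\cap B_{1/4}.
\end{equation}

We now choose $\varepsilon_2$ so small that, for all $x\in K\cap B_{1/4}$ and $r\leq1$, we have $|\nu(x,r)-e_N|\leq1/10$ and, by Lemma \ref{lem_height}, the ball $B(x,r/2)$ is $(1/10,\nu(x,r))$-flat. For $x,y\in K\cap B_{1/4}$, letting $r$ decrease to $2|y-x|$, we deduce that $|y_N-x_N|\leq\frac15|y-x|$. Moreover, since $B_{1/2}$ is $(1/10,e_N)$-flat, every vertical segment crossing $Q_{1/8}$ meets $K$ in $Q_{1/8}$. As $Q_{1/8}\subset B_{1/4}$, the set $K\cap Q_{1/8}$ is the graph of a Lipschitz function $f$ on $D_{1/8}$.

Finally, let $x$ be a point of this graph. Since $\exc(x,r)\to0$ as $r\to0$, Lemma \ref{lem_height} with $r=3|y-x|$ shows that $(y-x)\cdot\nu(x)=o(|y-x|)$ as $y\to x$ in $K$. Thus $f$ is differentiable at $x'$, with $\nabla f(x')=-\nu'(x)/\nu_N(x)$. As $\nu_N\geq9/10$, this gradient is of class $C^{0,\alpha/2}$ by \eqref{eq_holder}.
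\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $x_0=0$ and $r_0=8$. Fix $b\in(0,1/8)$ such that $2\cdot8^nC_AC_0\,b\leq\varepsilon_2/2$, let $\eta$ be given by Proposition \ref{prop_decay}, and set
\[
\varepsilon_0:=\min\{\varepsilon_A,\ \eta/2,\ \eta\varepsilon_2/4\}.
\]
Since $\beta_K(0,8)<\eta$, there is a unit vector $\nu$ such that $K\cap B_8\subset\{|x\cdot\nu|\leq8\eta\}$. Let $\nu_0$ be as in Definition \ref{def_sep}, with its sign chosen so that $\nu\cdot\nu_0\geq0$. For each choice of sign, the caps
\[
B_8\cap\{\pm x\cdot\nu>8\eta\}\qquad\text{and}\qquad B_8\cap\{\pm x\cdot\nu_0>4\}
\]
are convex, avoid $K$, and both contain the point $\pm7(\nu+\nu_0)/|\nu+\nu_0|$. The separating condition therefore implies that the two caps $B_8\cap\{\pm x\cdot\nu>8\eta\}$ lie in distinct components of $B_8\setminus K$. Let $E$ be the component containing the upper one. Then $(u,K,E)$ is an oriented almost-minimizer in $B_8$, and $B_8$ is $(\eta,\nu)$-flat.

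As $\mu_\nu(B_8)\leq2\cdot8^nC_A$, Proposition \ref{prop_decay} gives
\[
\exc(0,b)+h(b)\leq\frac{\varepsilon_2}2+\eta^{-1}\varepsilon_0+\varepsilon_0\leq\varepsilon_2.
\]
We rescale $B_b$ to $B_2$ and apply Proposition \ref{prop_graph}. It shows that $K\cap B_{b/16}$ is an embedded hypersurface of class $C^{1,\alpha/2}$, which is the theorem with $c=b/128$.
\end{proof}

\end{document}
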